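\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\Cal}[1]{{\mathcal {#1}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-discrete Lane--Emden spectra]
{Non-discrete Lane--Emden spectra on connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical values of the $p$-Dirichlet integral on the unit
sphere of $L^q$, for $1<q<p$. This spectrum fails to be discrete on some
disconnected sets, and it was an open problem whether the same can happen on
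a connected one.

For a bounded chain of balls joined by thin channels (an infinite dumbbell),
we show that every number above the first eigenvalue can be an eigenvalue.
For $p=2$ we also show that the spectrum of a ball has infinitely many
finite accumulation points.
\end{abstract}

\maketitle

\section{Introduction}

The Lane--Emden spectrum of a bounded open set $\Omega\subset\R^N$ is the set
of critical values of $\int|\grad u|^p$ under the constraint $\|u\|_q=1$.
Its bottom is a sharp Poincar\'e--Sobolev constant. For $p=2$ and $q<2$, its
eigenfunctions give the profiles of the separable solutions of the porous
medium equation \cite{BV}. As in the linear case $p=q=2$, the
Ljusternik--Schnirelman method produces a diverging sequence of eigenvalues,
and on an interval the spectrum is just a diverging sequence \cite{DM}.

For $1<q<p$, Brasco and Franzina \cite{BF1} found that disconnected sets
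behave differently. The spectrum of two disjoint balls has accumulation
points, and for infinitely many disjoint balls the first eigenvalue need not
be isolated. These examples use eigenfunctions which vanish on whole
components, and they leave the connected case open. For $p=2$, the survey
\cite{BF2} asks whether the spectrum of a ``good'' open set is discrete and
exhausted by the Ljusternik--Schnirelman sequence. For general $p$, the
existence of a connected example is recorded as unknown in the recent paper
of Bobkov \cite{Bo}, which constructs non-variational eigenvalues for $q=p$.
In the positive direction, Brasco, De Philippis and Franzina \cite{BDF} proved
that the first eigenvalue is isolated if $p=2$ and the boundary is $C^1$.

Here we settle both questions. For all $1<q<p$ and $N\ge2$ we construct a
connected domain whose spectrum is a whole half-line. For $p=2$ we prove that
discreteness fails even for the ball.

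The construction follows the idea used by Benedetto, Caglioti and Nolasco
\cite{BCN} to produce phase transitions for point vortices. They solve an
entropy--energy variational principle on a union of disks, where it splits
over the components. They tune the components to arrange the levels as
desired, and then keep this arrangement while opening thin channels. We
write our problem as a principle of the same type, and use infinitely many
components with two states each, tuned so that the sums of their levels fill
an interval. Opening a channel moves the levels, but it does not create gaps
between them.

Several ingredients are classical. The dual functional is that of Toland
\cite{To}. Stable states on dumbbells go back to Matano \cite{Ma}, and
sign-changing local minimizers for our equation on a dumbbell were found in
\cite{BMPTW}. For minimax arguments in invariant sets see \cite{LS}.
Lemma \ref{lem:small} is the device of Bahri and Berestycki \cite{BB} for
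perturbing even functionals, and binary sums were used by Kupka \cite{Ku} to
produce an interval of critical values. For the ball we adapt the argument of
Clark \cite{Cl}, with a barrier modelled on the homogeneous solutions studied
in \cite{ST}.

\vskip.3cm

We fix the notation. Throughout, $N\ge2$ and $1<q<p<\infty$, the conjugate
exponents are $p'<q'$, and
$$g(s)=|s|^{q-2}s,\qquad \alpha=\frac p{p-q}.$$
A number $\lambda$ belongs to $\Spec(\Omega)$ if
\begin{equation}\label{eq:eig}
-\Delta_p u=\lambda\|u\|_q^{p-q}g(u),\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
has a nonzero weak solution. The least eigenvalue is
$\lambda_1(\Omega)=\min\|\grad u\|_p^p/\|u\|_q^p$. A multiple of $u$ solves
the Lane--Emden equation
\begin{equation}\label{eq:LE}
-\Delta_p u=g(u),\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
which is the Euler equation of
$$\Cal I_\Omega(u)=\frac1p\int_\Omega|\grad u|^p-\frac1q\int_\Omega|u|^q .$$
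We call \emph{level} the value of $\Cal I_\Omega$ at a nonzero solution of
\eqref{eq:LE}. For such a solution $\int|\grad u|^p=\int|u|^q$ and
$\lambda=\|u\|_q^{q-p}$. Hence the increasing homeomorphism
\begin{equation}\label{eq:levels}
(0,\infty)\ni\lambda\mapsto-\Big(\frac1q-\frac1p\Big)\lambda^{-q/(p-q)}
\in(-\infty,0)
\end{equation}
maps $\Spec(\Omega)$ onto the set of levels, and $\lambda_1$ to
$\min\Cal I_\Omega$. We use the following known result.

\begin{theorem}[Ground state \cite{DS,BPZ}]\label{thm:ground}
If $\Omega$ is bounded, open and connected, \eqref{eq:LE} has exactly one
nonzero solution $U\ge0$. It is positive in $\Omega$, and $\pm U$ are the only
minimizers of $\Cal I_\Omega$.
\end{theorem}

Our results are the following.

\vskip.3cm
\noindent{\bf Theorem} (A half-line of eigenvalues)

\noindent{\it For every $N\ge2$ and $1<q<p<\infty$ there is a bounded domain
$\Omega\subset\R^N$, homeomorphic to a ball and with boundary of class
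$C^\infty$ except at one point, such that
$$\Spec(\Omega)=[\lambda_1(\Omega),+\infty)$$
(see Theorem \ref{thm:half}).}

\vskip.3cm
\noindent{\bf Theorem} (Accumulation points for the ball)

\noindent{\it Let $p=2$, $1<q<2$ and $N\ge2$. The spectrum of a ball in $\R^N$
has an unbounded sequence of finite accumulation points. In particular,
infinitely many eigenvalues are not of Ljusternik--Schnirelman type
(see Theorem \ref{thm:ball}).}
\vskip.3cm

No larger spectrum than the one in the first theorem is possible. By
\cite{BDF}, its singular boundary point cannot be avoided when $p=2$. We do
not treat the ball for $p\neq2$, nor the case $q\ge p$.

Section 2 sets up the dual principle and its behavior on disconnected sets.
Section 3 describes the two states of a pair of joined balls. In Section 4 we
connect infinitely many such pairs, and in Section 5 we study the ball. The
estimate on thin channels is proved in the Appendix.

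\section{The dual principle for disconnected sets}

We write $x=(x_1,x')$. In Sections 2--4 all domains are bounded open subsets
of the cylinder $\{|x'|<1/2\}$, and functions are extended by zero. Let
$$X=\{f\in L^{q'}(\R^N):\ |f|\le1\},$$
with the $L^{q'}$ distance. For $f\in X$, let
$G_\Omega f\in W^{1,p}_0(\Omega)$ be the solution of $-\Delta_pu=f$ in
$\Omega$. Comparison with $(2^{-p'}-|x_N|^{p'})/p'$ gives
\begin{equation}\label{eq:half}
|G_\Omega f|\le G_\Omega\one_\Omega\le 1/2 .
\end{equation}
Since $W^{1,p}_0(\Omega)$ embeds compactly in $L^q$, the map $G_\Omega$ sends
weakly convergent sequences to strongly convergent ones. We define
\begin{align*}
\Cal J_\Omega(f)&=\max_{v\in W^{1,p}_0(\Omega)}
\int\Big(fv-\frac1p|\grad v|^p\Big)=\frac1{p'}\int f\,G_\Omega f,\\
\Cal F_\Omega(f)&=\frac1{q'}\int|f|^{q'}-\Cal J_\Omega(f),\qquad
T_\Omega f=g(G_\Omega f).
\end{align*}
The functional $\Cal F_\Omega$ is continuous and even. It is bounded below, and
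its sublevels are bounded. It does not increase if $f$ is replaced by
$|f|$ or by $f\one_\Omega$. The map $T_\Omega:X\to X$ is continuous. If
$T_\Omega f=f$, then $u=G_\Omega f$ solves \eqref{eq:LE} and
$\Cal F_\Omega(f)=\Cal I_\Omega(u)$.

If $\Lambda$ is a finite or countable union of disjoint open sets $\Lambda^i$,
then $G_\Lambda f=G_{\Lambda^i}f$ in $\Lambda^i$, and
\begin{equation}\label{eq:add}
\Cal F_\Lambda(f)=\sum_i\Cal F_{\Lambda^i}(f\one_{\Lambda^i})
+\frac1{q'}\int_{\R^N\setminus\Lambda}|f|^{q'} .
\end{equation}
Moreover, for $0<r\le1$ and $f_r(x)=r^{\alpha(q-1)}f(x/r)$,
\begin{equation}\label{eq:scale}
G_{r\Omega}f_r(x)=r^\alpha G_\Omega f(x/r),\qquad
\Cal F_{r\Omega}(f_r)=r^{N+\alpha q}\Cal F_\Omega(f).
\end{equation}

The advantage of $\Cal F_\Omega$ is that it is defined on a fixed space and
depends on $\Omega$ in a uniform way.

\begin{lemma}\label{lem:close}
Let $\Lambda\subset\Omega$ and $f\in X$. If $|G_\Omega f|\le\eps$ in
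$\Omega\setminus\Lambda$, then
$$|G_\Omega f-G_\Lambda f|\le\eps,\qquad
|\Cal F_\Omega(f)-\Cal F_\Lambda(f)|\le\eps|\Omega| .$$
\end{lemma}

\begin{proof}
Let $u=G_\Omega f$, which is continuous in $\Omega$, and $v=G_\Lambda f$. The
functions $(\pm(u-v)-\eps)^+$ vanish quasi-everywhere outside $\Lambda$, so
they belong to $W^{1,p}_0(\Lambda)$ \cite[Theorem 4.5]{HKM}. Testing
$\Delta_pu=\Delta_pv$ with them, and using the strict monotonicity of
$\xi\mapsto|\xi|^{p-2}\xi$, we find that they are zero. The second inequality
follows from the formula for $\Cal J$.
\end{proof}

Let $D^k$ be the closed unit ball of $\R^k$, with boundary $S^{k-1}$. For a
closed convex set $K\subset X$ and a continuous map $\zeta:S^{k-1}\to K$, set
$$c(\Omega,K,\zeta)=\inf_h\ \max_{D^k}\Cal F_\Omega\circ h,$$
where $h:D^k\to K$ runs over the continuous extensions of $\zeta$. We allow
$k=0$. In that case $\zeta$ is empty, $\max\Cal F_\Omega\circ\zeta=-\infty$, and
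$c=\inf_K\Cal F_\Omega$.

\begin{proposition}[Construction of solutions]\label{prop:minimax}
Let $K\subset X$ be nonempty, closed and convex, with $T_\Omega K\subset K$. If
$c=c(\Omega,K,\zeta)>\max\Cal F_\Omega\circ\zeta$, then $T_\Omega$ has a fixed
point $f\in K$ with $\Cal F_\Omega(f)=c$. Moreover, every minimizer of
$\Cal F_\Omega$ in $K$ is a fixed point.
\end{proposition}

\begin{proof}
We drop the index $\Omega$. By Young's inequality
$$Y(f)=\int\Big(\frac{|f|^{q'}}{q'}+\frac{|Gf|^q}q-f\,Gf\Big)\ge0,$$
with equality only if $f=Tf$. The definition of $\Cal J$ as a maximum gives
$\Cal J(\tilde f)\ge\Cal J(f)+\int(\tilde f-f)Gf$. Together with the convexity
of $|\cdot|^{q'}$, this yields
\begin{equation}\label{eq:descent}
\Cal F\big((1-t)f+tTf\big)\le\Cal F(f)-tY(f),\qquad 0\le t\le1,
\end{equation}
which proves the last assertion.

Suppose that $f_i\in K$, $\Cal F(f_i)\to c$ and $Y(f_i)\to0$. A subsequence
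converges weakly to some $f\in K$, and $Gf_i\to Gf$ strongly. By lower
semicontinuity $Y(f)=0$. Then $Y(f_i)\to Y(f)$ forces
$\|f_i\|_{q'}\to\|f\|_{q'}$, so $f$ is a fixed point with $\Cal F(f)=c$.

Thus, if there is no such fixed point, there is
$0<\eps<c-\max\Cal F\circ\zeta$ such that $Y\ge\eps$ on
$K\cap\{|\Cal F-c|\le\eps\}$. Take an extension $h$ with
$\Cal F\circ h\le c+\eps/2$. Take a continuous $\chi:\R\to[0,1]$ which vanishes
below $c-\eps$ and equals $1$ above $c-\eps/2$. Then
$h+\chi(\Cal F\circ h)(Th-h)$ is an extension of $\zeta$ with values in $K$. By
\eqref{eq:descent}, $\Cal F\le c-\eps/2$ on its image, a contradiction.
\end{proof}

The next lemma provides states of almost zero energy which survive small
perturbations.

\begin{lemma}\label{lem:small}
Let $\Omega\neq\emptyset$ and $\eps>0$. There are $k\ge1$ and a continuous map
$\zeta:S^{k-1}\to X$, whose values vanish outside $\Omega$, such that
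$$\max\Cal F_\Omega\circ\zeta<c(\Omega,X,\zeta),\qquad
-\eps<c(\Omega,X,\zeta)\le0 .$$
\end{lemma}

\begin{proof}
Let $\beta_k$ be the infimum of $\max\Cal F_\Omega\circ\zeta$ over the odd
continuous maps $\zeta:S^{k-1}\to X$. It is enough to consider maps whose values
vanish outside $\Omega$. The sequence $\beta_k$ is nondecreasing. We have
\begin{equation}\label{eq:ray}
\Cal F_\Omega(tf)=\frac{t^{q'}}{q'}\|f\|_{q'}^{q'}-t^{p'}\Cal J_\Omega(f),
\qquad 0\le t\le 1,
\end{equation}
and $q'>p'$. Hence a small sphere in a $k$-dimensional subspace of
$L^\infty(\Omega)$ shows that $\beta_k<0$.

Let $\{\varphi_i\}$ be dense in $L^q(\Omega)$. By the Borsuk--Ulam theorem, every
odd map on $S^{k-1}$ takes a value $f_k$ orthogonal to
$\varphi_1,\dots,\varphi_{k-1}$. Any such sequence $f_k$ tends weakly to zero, so
$\Cal J_\Omega(f_k)\to0$. Therefore $\beta_k\to0$.

We can thus choose $k$ with $-\eps<\beta_k<\beta_{k+1}$, and an odd $\zeta$ on
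$S^{k-1}$ with $\max\Cal F_\Omega\circ\zeta<\beta_{k+1}$. An extension $h$ of
$\zeta$ is a map on a hemisphere of $S^k$, and it extends to an odd map on $S^k$.
Since $\Cal F_\Omega$ is even, $c(\Omega,X,\zeta)\ge\beta_{k+1}$. Finally, by
\eqref{eq:ray}, $\Cal F_\Omega\le0$ on the image of the extension
$h(ty)=t\zeta(y)$.
\end{proof}

\section{The landscape of the levels for two balls}

Consider two balls centered on the $x_1$-axis and separated by the slab
$\{a<x_1<b\}$, which is tangent to both. Their union has the form
$\{|x'|<\rho(x_1)\}$. Let $\delta$ be smaller than the radii, and let $J\supset[a,b]$
be the maximal interval on which $\rho<\delta/2$. To open a \emph{channel of
width $\delta$} means to increase $\rho$ on $J$, keeping it below $\delta$
there, so that it becomes smooth and positive between the two centers. The added
set lies in
$$Z_\delta=[a-\delta,b+\delta]\times\{|x'|\le\delta\}.$$
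The following estimate does not depend on the rest of the domain (see Appendix
\ref{app} for the proof).

\begin{lemma}\label{lem:channel}
Given $a<b$ and $\eps>0$, the following holds for all sufficiently small $\delta$.
If $\Omega\cap\{a<x_1<b\}\subset\{|x'|<\delta\}$, then $|G_\Omega f|\le\eps$ in
$\Omega\cap Z_\delta$ for every $f\in X$.
\end{lemma}

We then say that the channel is \emph{$\eps$-thin}. To keep track of the sign of a
solution in a ball, we use a subsolution which is slightly negative on the
boundary.

\begin{lemma}\label{lem:sub}
Let $B$ be a ball of radius $1/4$. There are $\eta\in(0,1/4]$ and
$\psi\in C^1(\overline B)$, with $|\psi|\le1$ and $\psi>0$ at the center, such that
$$-\Delta_p\psi\le g(\psi)\ \text{ in }B,\qquad
\psi=-2\eta\ \text{ on }\partial B .$$
\end{lemma}

\begin{proof}
Take the center at the origin, and let $h(x)=\exp(-N|4x|^{p'})-\exp(-N)$. A
direct computation gives
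$$\Delta_ph=C_{N,p}\exp\big(-N(p-1)|4x|^{p'}\big)\,\big(p|4x|^{p'}-1\big),
\qquad C_{N,p}>0 .$$
So there are $c,C>0$ and $0<h_0<h(0)$ such that $\Delta_ph\ge-C$ in $B$, and
$\Delta_ph\ge c$ where $h\le h_0$. Since $q<p$, we can choose $t\in(0,1)$ with
$Ct^{p-1}\le(th_0/2)^{q-1}$. Next choose $\eta>0$ with $4\eta\le th_0$ and
$(2\eta)^{q-1}\le ct^{p-1}$, and set $\psi=th-2\eta$.

Where $h>h_0$ we have $-\Delta_p\psi\le Ct^{p-1}\le g(th_0/2)\le g(\psi)$.
Elsewhere $-\Delta_p\psi\le-ct^{p-1}\le g(-2\eta)\le g(\psi)$.
\end{proof}

Let $B^1,B^2$ be balls of radius $1/4$ with centers on the axis at distance $1$,
and denote by $\psi$ the function of Lemma \ref{lem:sub} in each of them. Let $P$
be the connected set obtained by joining them with an $\eta$-thin channel. We
call $P$ the \emph{chamber}. For $s\in\{+,-\}$ we define the nonempty closed
convex set
$$K^s=\{f\in X:\ f=0\text{ outside }P,\ \ f\ge g(\psi)\text{ in }B^1,\ \
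sf\ge g(\psi)\text{ in }B^2\}.$$

\begin{proposition}[The two states of the chamber]\label{prop:chamber}
\leavevmode
\begin{enumerate}[i)]
\item If $f\in K^s$ and $|u-G_Pf|\le\eta$ in $P$, then $g(u)\one_P\in K^s$.
\item The minima $e^s=\min_{K^s}\Cal F_P$ are attained, and
$$e^+=-M,\qquad e^-=-M+d,\qquad\text{with }0<d<M .$$
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\psi+2\eta$ vanishes on $\partial B^1$, and
$-\Delta_p(\psi+2\eta)\le f$ in $B^1$. Hence $G_{B^1}f\ge\psi+2\eta$. By Lemma
\ref{lem:close} with $\Lambda=B^1\cup B^2$, we get $G_Pf\ge\psi+\eta$, and so
$u\ge\psi$ in $B^1$. In the same way $su\ge\psi$ in $B^2$. Since $|u|\le1$ by
\eqref{eq:half}, this proves \emph{i)}.

In particular $T_PK^s\subset K^s$. By Proposition \ref{prop:minimax} the minima are
attained, and the minimizers give nonzero solutions of \eqref{eq:LE}, so $e^\pm<0$.
The set $K^+$ is invariant under $f\mapsto|f|$, so it contains a nonnegative
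minimizer. By Theorem \ref{thm:ground}, $e^+=\min\Cal I_P$. A minimizer in $K^-$
changes sign, and the same theorem gives $e^->e^+$.
\end{proof}

\section{Infinite dumbbell domains}

\subsection{The construction}
Set
$$\tau=1-\frac d{3M}\in\Big(\frac23,1\Big),\qquad
t_n=\sum_{j>n}\tau^j=\frac{\tau^{n+1}}{1-\tau}\ge3\tau^{n+1},$$
and define $r_j$ by $r_j^{N+\alpha q}=\tau^j$, for $j\ge1$. Place translates $P_j$
of $r_jP$ in order along the axis, leaving a gap of length $r_j$ between $P_j$ and
$P_{j+1}$. The chain has finite length. Let $V\ge1$ bound the volume of the portion
of the cylinder that it occupies.

Let $K_j^s$ be the image of $K^s$ under the scaling \eqref{eq:scale} and the
translation. Let $f_j^s$ minimize $\Cal F_{P_j}$ in $K^s_j$, so that
$\Cal F_{P_j}(f_j^s)=\tau^je^s$. Proposition \ref{prop:chamber}\,\emph{i)} holds for
$P_j$ and $K_j^s$, with $\eta r_j^\alpha$ in place of $\eta$.

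We open the channels one at a time, starting from $\Omega_1=P_1$. Suppose that the
connected set $\Omega_n\supset P_1\cup\dots\cup P_n$ has been defined. Lemma
\ref{lem:small} gives a map $\zeta_n$, with values vanishing outside $\Omega_n$,
such that $c_n=c(\Omega_n,X,\zeta_n)$ satisfies
\begin{equation}\label{eq:cn}
-d\tau^{n+1}<c_n\le0,\qquad
\gamma_n=c_n-\max\Cal F_{\Omega_n}\circ\zeta_n>0 .
\end{equation}
We choose $\eps_n>0$, not larger than $\eps_{n-1}$ if $n\ge2$, such that
\begin{equation}\label{eq:eps}
2\eps_n<\gamma_n,\qquad 2\eps_n<d\tau^{n+1},\qquad
\eps_n\le\eta r_{n+1}^\alpha .
\end{equation}
Then $\Omega_{n+1}$ is obtained from $\Omega_n\cup P_{n+1}$ by joining the last
ball of $P_n$ to the first ball of $P_{n+1}$ with an $(\eps_n/V)$-thin channel.

The \emph{infinite dumbbell} is $\Omega=\bigcup_n\Omega_n$. It has the form
$\{|x'|<\rho(x_1)\}$, where $\rho$ is smooth and positive on a bounded open
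interval and tends to zero at its ends. Near the first end $\partial\Omega$ is a
sphere. So $\Omega$ is homeomorphic to a ball, and its boundary is smooth except at
the point where the chambers accumulate.

It is convenient to set $\Omega_0=\emptyset$, $c_0=0$, $\gamma_0=+\infty$ and
$\eps_0=\eps_1$, and to let $\zeta_0$ be the empty map ($k=0$). Then \eqref{eq:cn} and
\eqref{eq:eps} hold also for $n=0$. We compare $\Omega$ with the disconnected sets
$$\Lambda_n=\Omega_n\cup\bigcup_{j>n}P_j,\qquad n\ge0 .$$
Note that $\Lambda_0=\Lambda_1$. For $n\ge1$, the set $\Omega\setminus\Lambda_n$ consists
of the channels of index at least $n$. By Lemmas \ref{lem:channel} and
\ref{lem:close}, for all $n\ge0$ and $f\in X$,
\begin{equation}\label{eq:approx}
|G_\Omega f-G_{\Lambda_n}f|\le\eps_n,\qquad
|\Cal F_\Omega(f)-\Cal F_{\Lambda_n}(f)|\le\eps_n .
\end{equation}

\subsection{The levels}
Fix $n\ge0$ and a sequence of signs $\sigma=(\sigma_j)_{j>n}$. We look for a
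solution which has almost no energy in $\Omega_n$, and is in the state $\sigma_j$ in
each later chamber. Define
\begin{gather*}
K_{n,\sigma}=\{f\in X:\ f\one_{P_j}\in K_j^{\sigma_j}\text{ for all }j>n\},\\
\zeta_{n,\sigma}=\zeta_n+\sum_{j>n}f_j^{\sigma_j},\qquad
\phi_n(\sigma)=c(\Omega,K_{n,\sigma},\zeta_{n,\sigma}).
\end{gather*}
For $n=0$ this means $\phi_0(\sigma)=\inf_{K_{0,\sigma}}\Cal F_\Omega$.

\begin{lemma}\label{lem:add}
For every $m\ge n$ there is a number $A_{n,m}(\sigma)$, depending on $\sigma$ only
through $\sigma_{n+1},\dots,\sigma_m$, such that
\begin{equation}\label{eq:almost}
\Big|\phi_n(\sigma)-A_{n,m}(\sigma)-\sum_{j>m}\tau^je^{\sigma_j}\Big|\le\eps_m .
\end{equation}
Moreover $A_{n,n}=c_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:approx}, $\phi_n(\sigma)$ differs by at most $\eps_m$ from
$c(\Lambda_m,K_{n,\sigma},\zeta_{n,\sigma})$, so we compute the latter. Let
$O_m=\R^N\setminus\bigcup_{j>m}P_j$. By \eqref{eq:add},
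$$\Cal F_{\Lambda_m}(f)=\Cal F_{\Omega_m}(f\one_{O_m})
+\sum_{j>m}\Cal F_{P_j}(f\one_{P_j}).$$
Given an extension $h$ of $\zeta_{n,\sigma}$, replace its restriction to $P_j$ by
$f_j^{\sigma_j}$ for every $j>m$. The new map is still an admissible extension, and
$\Cal F_{\Lambda_m}\circ h$ does not increase at any point. Hence
$$c(\Lambda_m,K_{n,\sigma},\zeta_{n,\sigma})
=A_{n,m}(\sigma)+\sum_{j>m}\tau^je^{\sigma_j},$$
where $A_{n,m}$ is a minimax value of $\Cal F_{\Omega_m}$ among functions vanishing
outside $O_m$. Its constraints and its boundary datum involve only
$\sigma_{n+1},\dots,\sigma_m$.

For $m=n$ there are no sign constraints and the datum is $\zeta_n$. Multiplication by
$\one_{\Omega_n}$ fixes this datum and does not increase $\Cal F_{\Omega_n}$, so the
value is $c_n$.
\end{proof}

\begin{proposition}\label{prop:level}
Every number $\phi_n(\sigma)$ is a level of $\Omega$. If all the signs are $+$, then
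$\phi_0(\sigma)=\min\Cal I_\Omega$.
\end{proposition}

\begin{proof}
Let $f\in K_{n,\sigma}$ and $j>n$. The chamber $P_j$ is a component of
$\Lambda_{j-1}$. By \eqref{eq:approx} and \eqref{eq:eps},
$$|G_\Omega f-G_{P_j}f|\le\eps_{j-1}\le\eta r_j^\alpha\quad\text{in }P_j .$$
Proposition \ref{prop:chamber}\,\emph{i)} then gives
$(T_\Omega f)\one_{P_j}\in K_j^{\sigma_j}$. So $K_{n,\sigma}$ is invariant under
$T_\Omega$.

By \eqref{eq:add} and \eqref{eq:approx},
$$\max\Cal F_\Omega\circ\zeta_{n,\sigma}\le
c_n-\gamma_n+\sum_{j>n}\tau^je^{\sigma_j}+\eps_n .$$
This is less than $\phi_n(\sigma)$, by \eqref{eq:almost} with $m=n$ and
$2\eps_n<\gamma_n$. Proposition \ref{prop:minimax} gives a fixed point in
$K_{n,\sigma}$ with value $\phi_n(\sigma)$. It is nonzero because
$0\notin K_{n,\sigma}$.

If $n=0$ and all the signs are $+$, the set $K_{0,\sigma}$ is invariant under
$f\mapsto|f|$. So it contains a nonnegative minimizer, which is a fixed point. Since
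$\Omega$ is connected, Theorem \ref{thm:ground} applies.
\end{proof}

We can now prove the first main result.

\begin{theorem}[A half-line of eigenvalues]\label{thm:half}
For the infinite dumbbell, $\Spec(\Omega)=[\lambda_1(\Omega),+\infty)$.
\end{theorem}

\begin{proof}
By \eqref{eq:levels} we have to show that every $y\in[\min\Cal I_\Omega,0)$ is a
level. Denote by $\oplus$ and $\ominus$ the constant infinite sequences of signs,
and set
$$a_n=\phi_n(\oplus),\qquad b_n=\phi_n(\ominus).$$

We first claim that $\phi_n$ takes every value $y\in[a_n,b_n]$. Let
$\omega=(\sigma_{n+1},\dots,\sigma_m)$ be a finite word, possibly empty, such that
\begin{equation}\label{eq:bracket}
\phi_n(\omega,\oplus)\le y\le\phi_n(\omega,\ominus).
\end{equation}
By \eqref{eq:almost}, \eqref{eq:eps} and $t_{m+1}\ge2\tau^{m+1}$,
$$\phi_n(\omega,+,\ominus)-\phi_n(\omega,-,\oplus)
\ge d\,(t_{m+1}-\tau^{m+1})-2\eps_m>0 .$$
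If $y\le\phi_n(\omega,+,\ominus)$, then \eqref{eq:bracket} holds for the word
$(\omega,+)$. Otherwise it holds for $(\omega,-)$. Starting from the empty word, we
obtain an infinite sequence $\sigma$ all of whose initial words satisfy
\eqref{eq:bracket}. By \eqref{eq:almost}, both ends of \eqref{eq:bracket} are within
$dt_m+2\eps_m$ of $\phi_n(\sigma)$. Letting $m\to\infty$ we get $y=\phi_n(\sigma)$,
which proves the claim.

Next, \eqref{eq:almost} with $m=n$ gives
$$|a_n-c_n+Mt_n|\le\eps_n,\qquad|b_n-c_n+(M-d)t_n|\le\eps_n .$$
In particular $b_n\to0$. Since $c_{n+1}\le0$, $t_{n+1}=\tau t_n$ and
$M(1-\tau)=d/3$, we also have
$$b_n-a_{n+1}\ge c_n+\tfrac23dt_n-2\eps_n\ge c_n+2d\tau^{n+1}-2\eps_n>0,$$
by \eqref{eq:cn} and \eqref{eq:eps}.

Finally, $a_0=\min\Cal I_\Omega$ by Proposition \ref{prop:level}. Given
$y\in[a_0,0)$, let $n$ be the first index with $y\le b_n$. Either $n=0$, or
$y>b_{n-1}>a_n$. In both cases $y\in[a_n,b_n]$, and $y$ is a level by the claim and
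Proposition \ref{prop:level}.
\end{proof}

\section{Accumulation points for the ball}

In this section $p=2$, so $1<q<2$ and $\alpha=2/(2-q)$. By scaling, it is enough to
consider the unit ball $B$. We cut $B$ into thin wedges and give their ground states
alternating signs. This solution of the disconnected problem is also a solution in
$B$. We show that neighboring wedges can lower the energy independently at
infinitely many scales near their common edge.

On a bounded open set, let $Su=(-\Delta)^{-1}g(u)$. This is a continuous compact map of
$H^1_0$, whose fixed points are the solutions of \eqref{eq:LE}. The convexity of
$|\cdot|^q$ gives
\begin{equation}\label{eq:S}
\Cal I(Su)\le\Cal I(u)-\tfrac12\|\grad(u-Su)\|_2^2 .
\end{equation}

Let $(r,\theta)$ be polar coordinates in the plane $(x_1,x_2)$, and let
$z\in\R^{N-2}$ be the remaining variables, absent if $N=2$. For an integer $m\ge2$ set
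$$a=\frac\pi{2m},\qquad W=B\cap\{|\theta|<a\},\qquad W^+=B\cap\{0<\theta<a\}.$$
The reflections in the two faces of $W$ generate a group of order $2m$, with
fundamental domain $W$. By symmetric criticality \cite{Pa}, a solution of
\eqref{eq:LE} in $W$ extends by odd reflections to a solution in $B$, and its level
is multiplied by $2m$.

Let $U$ be the ground state of $W^+$, and let $u_0$ be its extension to $W$ which is odd
in $\theta$. In the same way $u_0$ is a solution in $W$, and
\begin{equation}\label{eq:cstar}
c_*=\Cal I_W(u_0)=\min\{\Cal I_W(u):\ u\in H^1_0(W)\text{ odd in }\theta\}<0 .
\end{equation}

\begin{lemma}\label{lem:index}
Let $m$ be sufficiently large. Then $|u_0|\le Ca^\alpha$, with $C$ independent of $m$.
Moreover there is an infinite sequence of functions $\varphi_j\in C_c^\infty(W)$, even in
$\theta$ and with disjoint supports, such that
$$\Cal I_W(u_0+t\varphi_j)<c_*\qquad\text{for }0<|t|\le1 .$$
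\end{lemma}

\begin{proof}
Let $\Phi$ be the positive solution of $-\Phi''=\Phi^{q-1}$ in $(0,1)$ with
$\Phi(0)=\Phi(1)=0$, extended as an odd function to $(-1,1)$. Its zeros are simple, so
$v=(q-1)|\Phi|^{q-2}$ is integrable. The even function $\Phi'$ solves
$-\xi''=v\xi$ and vanishes at $\pm1/2$. Hence $\xi_0=\Phi'\one_{(-1/2,1/2)}$ belongs to
$H^1_0(-1,1)$, and the form $\int(\xi'^2-v\xi^2)$ vanishes at $\xi_0$.

If this form were nonnegative on even functions, $\xi_0$ would be a weak solution of
$-\xi''=v\xi$ in $(-1,1)$, and so of class $C^1$. This is false, since
$\Phi''(1/2)\neq0$. Thus there are an even $\xi\in C_c^\infty(-1,1)$ and a number
$\kappa>1$ such that
$$\int_{-1}^1\big(\xi'^2-\kappa^{q-2}v\xi^2\big)=-\nu<0 .$$

Set $\overline U=\kappa(ar)^\alpha\Phi(\theta/a)$. Since $\alpha-2=\alpha(q-1)$, in $W^+$
we have
$$-\Delta\overline U=\kappa^{2-q}\big(1-\alpha^2a^2\Phi^{2-q}\big)\overline U^{\,q-1}
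\ge\overline U^{\,q-1},$$
provided $a$ is small. So $S$ preserves the set
$\{u\in H^1_0(W^+):\ 0\le u\le\overline U\}$. By \eqref{eq:S}, a minimizer of $\Cal I_{W^+}$
in this set is a solution. Its energy is negative, so it is $U$ by Theorem
\ref{thm:ground}. We conclude that $|u_0|\le|\overline U|\le Ca^\alpha$ in $W$, and
\begin{equation}\label{eq:pot}
(q-1)|u_0|^{q-2}\ge\frac{\kappa^{q-2}v(\theta/a)}{a^2r^2}\quad\text{a.e. in }W .
\end{equation}

Fix nonzero functions $\chi\in C_c^\infty(0,1)$ and
$\beta\in C_c^\infty(\{|z|<1/2\})$, with $\beta=1$ if $N=2$. For integers $j\ge2$ set
$$\varphi_j=\chi(j+\ln r)\,\xi(\theta/a)\,\beta(z).$$
These functions are even in $\theta$, and their supports are disjoint compact subsets of
$W$. Using \eqref{eq:pot} and the variables $\ln r$ and $\theta/a$, we obtain
\begin{align*}
Q(\varphi_j)&:=\int_W\big(|\grad\varphi_j|^2-(q-1)|u_0|^{q-2}\varphi_j^2\big)\\
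&\le a\|\beta\|_2^2\Big(\|\chi'\|_2^2\|\xi\|_2^2-\frac\nu{a^2}\|\chi\|_2^2\Big)
+O(\mathrm e^{-2j}),
\end{align*}
where the last term comes from the derivatives in $z$. If $m$ is large, the right-hand
side is negative for all large $j$, and we keep only these indices.

Since $u_0$ is a solution,
$$\Cal I_W(u_0+t\varphi_j)-c_*=\frac{t^2}2\int|\grad\varphi_j|^2
-\int\Big(\frac{|u_0+t\varphi_j|^q-|u_0|^q}q-t\,g(u_0)\varphi_j\Big).$$
The last integrand is nonnegative, and $u_0\neq0$ a.e. By Fatou's lemma,
$$\limsup_{t\to0}t^{-2}\big(\Cal I_W(u_0+t\varphi_j)-c_*\big)\le\tfrac12Q(\varphi_j)<0 .$$
It remains to multiply each $\varphi_j$ by a small positive constant.
\end{proof}

\begin{theorem}[Accumulation points for the ball]\label{thm:ball}
For every sufficiently large $m$, the number $2mc_*<0$ is the limit of a strictly
increasing sequence of levels of $B$. Moreover $2mc_*\to0$ as $m\to\infty$.
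Consequently $\Spec(B)$ has an unbounded sequence of finite accumulation points.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:index}, $2m|c_*|\le Ca^{\alpha q}\to0$. In view of \eqref{eq:levels},
we only have to prove that $W$ has a level in $[c_*-\eps,c_*)$ for every $\eps>0$.
Suppose that this fails for some $\eps$.

The involution $(Ru)(r,\theta,z)=-u(r,-\theta,z)$ preserves $\Cal I_W$ and commutes with
$S$. The set $A=\{\Cal I_W\le c_*-\eps\}$ is bounded and weakly closed in $H^1_0(W)$, so
it is compact in $L^2(W)$. By \eqref{eq:cstar}, $u-Ru\neq0$ for $u\in A$. By compactness
there is an orthogonal projection $\Pi$ of $L^2(W)$, of finite rank $k$, such that
\begin{equation}\label{eq:Pi}
\Pi(u-Ru)\neq0\qquad\text{for all }u\in A .
\end{equation}

Take $k+1$ of the functions of Lemma \ref{lem:index}, relabeled
$\varphi_1,\dots,\varphi_{k+1}$, and define
$$\zeta(y)=u_0+\sum_{j=1}^{k+1}y_j\varphi_j,\qquad y\in S^k .$$
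Then $\zeta(-y)=R\zeta(y)$. Since the supports are disjoint, the variations of the energy
add up, and $c'=\max\Cal I_W\circ\zeta<c_*$.

The set $\{c_*-\eps\le\Cal I_W\le c'\}$ is closed, bounded and contains no fixed points of
the compact map $S$. Hence $\|\grad(u-Su)\|_2$ is bounded away from zero on it. By
\eqref{eq:S}, some iterate $\tilde\zeta=S^n\circ\zeta$ maps $S^k$ into $A$, and still
$\tilde\zeta(-y)=R\tilde\zeta(y)$. Therefore
$$y\mapsto\Pi\big(\tilde\zeta(y)-R\tilde\zeta(y)\big)$$
is a continuous odd map from $S^k$ to a space of dimension $k$. By \eqref{eq:Pi} it has no
zeros, which contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{remark}
A diverging sequence has finitely many terms in a bounded interval. Hence each
accumulation point is approached by eigenvalues outside the Ljusternik--Schnirelman
sequence. Moreover, by the compactness of $S$, the solutions with levels increasing to
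$2mc_*$ converge, along a subsequence, to a solution $u_*$. So no
{\L}ojasiewicz--Simon inequality
$$|\Cal I_B(u)-\Cal I_B(u_*)|^{1-\vartheta}\le C\|\Cal I_B'(u)\|_{H^{-1}},
\qquad 0<\vartheta<1,$$
can hold in a neighborhood of $u_*$.
\end{remark}

\appendix
\section{Thin channels}\label{app}

We prove Lemma \ref{lem:channel} by the usual boundary decay argument. Let
$w=G_\Omega\one_\Omega$. By \eqref{eq:half} it is enough to estimate $w$. Its extension by
zero satisfies $-\Delta_pw\le1$ in $\R^N$ and $0\le w\le1/2$.

Set $\ell=b-a$, and let $x\in Z_\delta$ and $8\delta\le r\le\ell$. Choose a point $y$ with
$$y_1\in[a+r/8,\,b-r/8],\qquad|y_1-x_1|\le r/4,\qquad|y'|=r/4 .$$
The ball $B_{r/8}(y)$ is contained in $B_r(x)$ and does not meet $\Omega$. So $w$ vanishes
on a fraction at least $8^{-N}$ of $B_r(x)$.

The weak Harnack inequality \cite{Tr} gives $s,C>0$, depending only on $N$ and $p$, such
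that
$$\Big(\frac1{|B_r|}\int_{B_r}v^s\Big)^{1/s}\le C\Big(\inf_{B_r}v+r^{p'}\Big)$$
whenever $v\ge0$ is bounded and $-\Delta_pv\ge-1$ in $B_{4r}$. Let $\mu(r)$ be the essential
supremum of $w$ in $B_r(x)$, and take $v=\mu(4r)-w$. We obtain
$$\mu(r)\le\vartheta\,\mu(4r)+r^{p'},\qquad 8\delta\le r\le\ell,$$
with $\vartheta\in(0,1)$ depending only on $N$ and $p$.

Define $\mu_0=1/2$ and $\mu_i=\vartheta\mu_{i-1}+(4^{-i}\ell)^{p'}$. Then $\mu_i\to0$, and
$\mu(4^{-i}\ell)\le\mu_i$ as long as $8\delta\le4^{-i}\ell$. Choose $i$ with
$\mu_i\le\eps$. Since $w$ is continuous in $\Omega$, the lemma holds for every
$\delta\le4^{-i}\ell/8$.

\end{document}
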